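\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Elliptic curves on Fano surfaces and polar quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roulleau proved that the elliptic curves on the Fano surface of a smooth
cubic threefold form one of ten configurations, using the Shephard--Todd
list of complex reflection groups. We give a short proof by linear algebra.
The symmetry of the second derivatives of the cubic form shows that either
the form is the sum of a ternary and a binary cubic, or the curves
correspond to the transpositions in a product of two symmetric groups.
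No classification of groups and no prior bound on the number of curves
is needed.
\end{abstract}

\maketitle

\section{Introduction.}

Let $S$ be the Fano surface of lines of a smooth complex cubic threefold
$F=\{f=0\}\subset\PP^4$. Its cotangent bundle $\Omega_S$ is globally
generated. By a criterion of Gieseker \cite{Gi}, it fails to be ample
exactly when there is a curve $C\subset S$ with a surjection
$\Omega_S|_C\to\mathcal O_C$. Such a curve is called \emph{non-ample}.
Here curves are reduced and irreducible, an \emph{elliptic curve} is a
smooth curve of genus $1$, and a \emph{configuration} is a set of curves
together with their intersection numbers.

We give a new proof of the main theorem of \cite{Ro}:

\begin{thm}[Roulleau]\label{main}
A) A curve on $S$ is non-ample if and only if it is elliptic.

B) The elliptic curves of $S$ form one of ten configurations, and all ten
occur. Their number, their intersection numbers and their plane models are
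given by Theorem \ref{classification}.

C) Each elliptic curve $E$ determines an involution $\sigma_E$ of $S$.
Let $\mathbf G_S\subset\Aut(S)$ be the group generated by these
involutions. The isomorphism class of $\mathbf G_S$ and the configuration
of the elliptic curves determine each other.
\end{thm}

In \cite{Ro}, part A) is deduced from a general theory of the cotangent
map, and the relations between the $\sigma_E$ are found with the help of
fibrations $S\to E$. The possible groups are then selected from the $37$
types of Shephard and Todd, using the classification of Weyl groups and
the Clemens--Griffiths bound of $30$ elliptic curves. We know of no other
proof in the literature. The automorphism groups of smooth cubic
threefolds have since been classified \cite{WY,FWZ}, by much longer
arguments which use a computer.

Our proof uses none of these tools. An elliptic curve corresponds to a
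point $[a]\in F$ whose polar quadric $\partial_af$ is a product of two
linear forms. The identity $\partial_a\partial_bf=\partial_b\partial_af$
gives the possible positions of two such points (Lemma \ref{two}). Applied
around a triangle, the same identity shows that a triple which does not
behave like three transpositions forces $f$ to split (Lemma \ref{three}).
When $f$ does not split, a maximality argument leaves only symmetric
groups. When it splits, the points can be listed directly. The finiteness
of $\mathbf G_S$ and the bound $30$ are consequences.

The step that we believe to be new is Lemma \ref{three} and its use in
place of the classification of reflection groups. The other ingredients
have precedents. The points $[a]$ are the Eckardt points of $F$, and their
normal form, reflection and polar quadric are well known
\cite{Mu,CCS,CC,LPZ}; see the survey \cite{BB}. The geometric content of
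Propositions \ref{curves} and \ref{groups} and of Lemma \ref{two} is in
\cite{Ro}, as are the equations of the split cubics; for cubic surfaces
see \cite{DD}. We prove all of these facts here. The two kinds of triples
are familiar from Fischer's theory of $3$-transpositions \cite{Fi}, and
the maximality argument is of a standard kind for systems of lines at
$60^\circ$ and $90^\circ$ \cite{CGSS}. The examples of Lemma
\ref{existence} imitate the Sylvester form of a cubic surface, in which
equal coefficients produce Eckardt points (see \cite{Ke}).

\section{Fano surfaces and their non-ample curves.}

\subsection{Classical facts.}

Write $\PP^4=\PP(V)$. For $s\in S$, let $L_s=\PP(\mathcal U_s)$ be the
corresponding line, where $\mathcal U\subset V\otimes\mathcal O_S$ is the
tautological bundle. The only facts that we quote about $S$ are the
following.

\begin{thm}[Clemens--Griffiths \cite{CG}, in particular Theorem 12.37]
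\label{tangent}
The scheme $S$ is a smooth connected projective surface, and six lines of
$F$ pass through a general point of $F$. There is an isomorphism
$H^0(\Omega_S)^*\simeq V$ under which the natural map
$T_S\to H^0(\Omega_S)^*\otimes\mathcal O_S$ identifies $T_S$ with
$\mathcal U$.
\end{thm}

We write $e_i$ for the basis dual to coordinates $x_i$, and $\mu_3$ for
the group of cube roots of unity. Recall \cite[\S 3.1]{Do} that every
smooth plane cubic is projectively equivalent to a curve
\[
C_\lambda=\{x_1^3+x_2^3+x_3^3-3\lambda x_1x_2x_3=0\},\qquad\lambda^3\ne1,
\]
and that the flexes of $C_\lambda$ are the nine points $[e_i-\beta e_j]$,
$i<j$, $\beta\in\mu_3$.

Finally, for forms $P_i,Q_i$ of positive degree,
\begin{equation}\label{smooth}
f\ne P_1Q_1+P_2Q_2,
\end{equation}
since the four forms have a common zero in $\PP^4$, at which $F$ would be
singular. In particular $F$ contains no plane.

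\subsection{Non-ample curves and roots.}

\begin{defn}
A vector $a\in V$ is a \emph{root}, and $[a]$ is an \emph{Eckardt point},
if there are coordinates in which $a=e_1$ and
\begin{equation}\label{normal}
f=x_1^2x_2+g(x_2,\dots,x_5).
\end{equation}
\end{defn}

Put $h_a=2x_1$ and $t_a=x_2$. The derivative of $f$ in the direction $a$
is a quadric of rank $2$:
\begin{equation}\label{polar}
\partial_af=h_at_a,\qquad h_a(a)=2,\qquad t_a(a)=0.
\end{equation}
By unique factorization, \eqref{polar} determines $h_a$ and $t_a$. If
$\mu\in\CC^*$ and if $M\in GL(V)$ preserves $f$, then $\mu a$ and $Ma$ are
roots, with $h_{\mu a}=\mu^{-1}h_a$ and $h_{Ma}=h_a\circ M^{-1}$.

The reflection
\[
R_a(x)=x-h_a(x)\,a
\]
changes the sign of $x_1$, so it preserves $f$. Conversely, every
reflection of order $2$ preserving $f$ is some $R_a$. Indeed, in
coordinates that diagonalize it we have $f=x_1^2l+g$, with $l$ and $g$
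independent of $x_1$, and $l\ne0$ because $F$ is smooth.

\begin{prop}\label{curves}
a) For a root $a$, the lines of $F$ through $[a]$ form an elliptic curve
$E_a\subset S$, with plane model $F\cap\{h_a=t_a=0\}$. Moreover
$E_a^2=-3$.

b) For a curve $C\subset S$, the following are equivalent: $C$ is
elliptic; $C$ is non-ample; $C=E_a$ for some root $a$.

c) The tangent line to $E_a$ at any point $s$ is
$\CC a\subset\mathcal U_s=T_{S,s}$.

d) Let $a,b$ be non-proportional roots. Then $E_aE_b=1$ if $t_a(b)=0$, and
$E_aE_b=0$ otherwise.
\end{prop}

\begin{proof}
a) In the coordinates \eqref{normal}, the tangent hyperplane at $[a]$ is
$\{t_a=0\}$. It cuts $F$ along the cone with vertex $[a]$ over the plane
cubic $Y=\{x_1=x_2=g=0\}$. If $Y$ were singular at $(0,0,y)$, then $F$
would be singular at $(x_1,0,y)$, where
$x_1^2=-\frac{\partial g}{\partial x_2}(0,y)$. So $Y$ is smooth. The
linear map $x\mapsto a\wedge x$ identifies $Y$ with $E_a$ in the Pl\"ucker
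embedding. The canonical bundle of $S$ is the Pl\"ucker bundle
$\det\mathcal U^*$, so $K_SE_a=3$, and $E_a^2=-3$ by adjunction.

b) An elliptic curve $C$ is non-ample, since $\Omega_S|_C$ surjects onto
$\Omega_C\simeq\mathcal O_C$. Now let $C$ be non-ample. Dualizing, we get
a nowhere vanishing section of
$\mathcal U|_C\subset V\otimes\mathcal O_C$. It is a constant vector $a$,
so all the lines $L_s$, $s\in C$, pass through $[a]$. Choose coordinates
with $a=e_1$ and
\[
f=x_1^2x_2+x_1q(x_2,\dots,x_5)+g(x_2,\dots,x_5).
\]
The lines through $[a]$ correspond to the common zeros in $\PP^2$ of
$\bar q=q|_{x_2=0}$ and $\bar g=g|_{x_2=0}$, and there are infinitely
many. If $\bar q\ne0$, then $\bar q$ and $\bar g$ have a common factor $P$
of degree $1$ or $2$, and $f$ lies in the ideal $(x_2,P)$, contrary to
\eqref{smooth}. So $x_2$ divides $q$, and completing the square in $x_1$
gives \eqref{normal}. Thus $a$ is a root and $C=E_a$. The remaining
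implication is a).

c) The trivial subbundle $T_{E_a}$ of $\mathcal U|_{E_a}$ is likewise
spanned by a constant vector. This vector lies on all the lines of the
cone, so it is a multiple of $a$.

d) The only possible common point of $E_a$ and $E_b$ is the line joining
$[a]$ and $[b]$. This line lies on $F$ if and only if $[b]$ is on the
cone, that is, $t_a(b)=0$. The intersection is then transverse by c).
\end{proof}

This proves part A) of Theorem \ref{main}.

\subsection{The involutions.}

For $E=E_a$, let $\sigma_E$ be the automorphism of $S$ induced by $R_a$.
For general $s$, the plane spanned by $[a]$ and $L_s$ is stable under
$R_a$, so it cuts $F$ along $L_s$, $R_aL_s$ and a line through $[a]$.
Thus $\sigma_E$ is the involution considered in \cite{Ro}. Let
$\sigma_E^*$ denote its action on $H^0(\Omega_S)^*=V$, and let
$G_S\subset GL(V)$ be the group generated by all the $R_a$.

\begin{prop}\label{groups}
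The natural map $G_S\to\mathbf G_S$ is an isomorphism, and
$R_a=-\sigma_E^*$ for $E=E_a$.
\end{prop}

\begin{proof}
An element of $GL(V)$ which preserves every line of $F$ fixes the general
point of $F$, where six lines meet. It is therefore a scalar. A scalar
$\zeta\in G_S$ satisfies $\zeta^3=1$, because it preserves $f$, and its
determinant is $\zeta^5=\pm1$. Hence $\zeta=1$, which proves the first
assertion.

On $\mathcal U_s=T_{S,s}$, the map $\sigma_E^*$ is the differential of
$\sigma_E$. So $R_a\sigma_E^*$ preserves every line of $F$, and is a
scalar. As $\sigma_E$ fixes $E$ pointwise, Proposition \ref{curves} c)
gives $\sigma_E^*a=a$, and the scalar is $-1$.
\end{proof}

\section{The configurations.}

\subsection{Two or three elliptic curves.}

For roots $a$ and $b$, the equality
$\partial_b\partial_af=\partial_a\partial_bf$ is, by \eqref{polar}, the
identity of linear forms
\begin{equation}\label{key}
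h_a(b)\,t_a+t_a(b)\,h_a=h_b(a)\,t_b+t_b(a)\,h_b .
\end{equation}
We call $a$ and $b$ \emph{orthogonal} if $h_a(b)=h_b(a)=0$.

\begin{lem}\label{two}
a) Let $a,b$ be non-proportional roots. If $E_aE_b=1$, they are
orthogonal. If $E_aE_b=0$, then $h_a(b)h_b(a)=1$.

b) No three roots are pairwise orthogonal.
\end{lem}

\begin{proof}
a) If $E_aE_b=1$, then $t_a(b)=t_b(a)=0$, and \eqref{key} reads
$h_a(b)t_a=h_b(a)t_b$. The forms $t_a$ and $t_b$ are not proportional,
because a cone over a smooth plane cubic has only one vertex. So both
coefficients vanish.

If $E_aE_b=0$, then $t_a(b)\neq0$. Evaluating \eqref{key} at $a$ and at
$b$ gives $t_a(b)=h_b(a)t_b(a)$ and $t_b(a)=h_a(b)t_a(b)$, whence
$h_a(b)h_b(a)=1$.

b) Three such roots $a,b,c$ are linearly independent, and $R_aR_bR_c$ acts
as $-1$ on their span. As $f$ is invariant and of odd degree, it vanishes
on this span. But $F$ contains no plane.
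\end{proof}

We say that $f$ \emph{splits} if
$f=\varphi(x_1,x_2,x_3)+\psi(x_4,x_5)$ in suitable coordinates.

\begin{lem}\label{three}
Suppose that $f$ does not split. Let $a,b$ be roots with
$h_a(b)=h_b(a)=1$, and let $c$ be a root which is not proportional to $a$,
$b$ or $a-b$. If $h_c(a)$ and $h_c(b)$ are both non-zero, then they are
equal.
\end{lem}

\begin{proof}
Rescale $c$ so that $h_c(a)=1$, and suppose that $\tau=h_c(b)\ne0,1$. By
Lemma \ref{two}, $h_a(c)=1$ and $h_b(c)=\tau^{-1}$. The vector $a-b=R_ba$
is a root, with $h_{a-b}=h_a\circ R_b=h_a-h_b$. Lemma \ref{two} applied to
$c$ and $a-b$ gives $(1-\tau)(1-\tau^{-1})=1$, that is,
\[
\tau+\tau^{-1}=1.
\]
In particular $\tau\ne\tau^{-1}$. The matrix of the values of
$h_a,h_b,h_c$ on $a,b,c$ has determinant
\[
\begin{vmatrix}2&1&1\\1&2&\tau^{-1}\\1&\tau&2\end{vmatrix}
=2+\tau+\tau^{-1}=3 .
\]
So $a,b,c$ span a space $W$ of dimension $3$, and $V=W\oplus N$, where $N$
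is the common kernel of $h_a,h_b,h_c$. Restrict \eqref{key} to $N$ for the
three pairs of roots:
\[
t_a=t_b,\qquad t_a=t_c,\qquad\tau^{-1}t_b=\tau\,t_c\qquad\text{on }N.
\]
Hence $t_a,t_b,t_c$ vanish on $N$. By \eqref{polar},
$\partial_z\partial_wf=0$ for $z\in N$ and $w=a,b,c$. So $f$ is the sum of
a form on $W$ and a form on $N$, a contradiction.
\end{proof}

\subsection{Cubics that do not split.}

The symmetric group $\Sigma_m$ acts on
$W_m=\{x\in\CC^m:\sum x_i=0\}$; note that $W_1=0$. We number the
coordinates on $W_m\oplus W_n$ consecutively, from $1$ to $m+n$.

\begin{prop}\label{nonsplit}
Suppose that $f$ does not split.

a) There is a decomposition $V=W_m\oplus W_n\oplus N$, where $(m,n)$ is
one of
\begin{equation}\label{pairs}
(1,1),\ (2,1),\ (3,1),\ (4,1),\ (5,1),\ (2,2),\ (3,2),\ (3,3),
\end{equation}
such that the Eckardt points are the $[e_i-e_j]$ with $i<j\le m$ or
$m<i<j$. Their reflections are the transpositions $(i\,j)$, acting
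trivially on $N$. Thus $G_S=\Sigma_m\times\Sigma_n$.

b) The decomposition can be chosen so that, for some linear forms $l,l'$
and some cubic form $g$ on $N$,
\[
f=\sum_{k=1}^{m+n}u_k^3+g,\qquad
u_k=\begin{cases}x_k+l&\text{if }k\le m,\\x_k+l'&\text{if }k>m.\end{cases}
\]
The curve $E_{ij}$ attached to $e_i-e_j$ is isomorphic to the cubic
$\sum_{k\ne i,j}u_k^3+g=0$ in the plane $\{u_i=u_j=0\}$.
\end{prop}

\begin{proof}
a) Let $\mathbb G$ be the graph whose vertices are the Eckardt points, two
of them being joined when their roots are not orthogonal.

Call a list of roots $r_1,\dots,r_{m-1}$, with $m\ge2$, a \emph{frame} if
$h_{r_i}(r_j)=1$ for all $i\ne j$. The matrix
$(h_{r_i}(r_j))=(1+\delta_{ij})$ is invertible. So the $r_i$ are
independent, and $V$ is the direct sum of their span and the common kernel
of the $h_{r_i}$. Identify the span with $W_m$ by $r_i=e_i-e_m$. Then
$h_{r_i}=x_i-x_m$, and $R_{r_i}$ is the transposition $(i\,m)$. Hence $f$
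is invariant under $\Sigma_m$, and every $e_i-e_j$ is a root, with
$h_{e_i-e_j}=x_i-x_j$. We call the set of the points $[e_i-e_j]$ the
\emph{block} of the frame. It is connected in $\mathbb G$.

A single root is a frame, and a frame has at most $5$ elements. So every
Eckardt point lies in a block $B$ which is maximal for inclusion. We claim
that $B$ is a connected component of $\mathbb G$.

If not, some Eckardt point $[c]\notin B$ is joined to a point of $B$, and
the numbers $\gamma_i=h_c(e_i-e_m)$, $1\le i\le m$, are not all zero. The
non-zero ones are equal, by Lemma \ref{three}, and $\gamma_m=0$. So the
$\gamma_i$ take exactly two values. If each value is taken at least twice,
say $\gamma_i=\gamma_j\ne\gamma_{i'}=\gamma_{j'}$, then $c$, $e_i-e_j$ and
$e_{i'}-e_{j'}$ are pairwise orthogonal, contrary to Lemma \ref{two} b).
So one value is taken at a single index $k$. After rescaling $c$, we have
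$h_c(e_i-e_k)=1$ for all $i\ne k$. By Lemma \ref{two} a), the roots
$e_i-e_k$ and $c$ form a frame. Its block contains $B$ and $[c]$, contrary
to maximality. This proves the claim.

Thus the components of $\mathbb G$ are blocks. The block in $W_m$ provides
$\lfloor m/2\rfloor$ pairwise orthogonal roots $e_1-e_2,e_3-e_4,\dots$,
and roots from different components are orthogonal. By Lemma \ref{two} b)
there are at most two components. Denote their spans by $W_m$ and $W_n$,
with $m\ge n$, writing $W_1$ for a missing one. Then
$\lfloor m/2\rfloor+\lfloor n/2\rfloor\le2$, which gives the list
\eqref{pairs}. On the union of the frames, the matrix $(h_r(r'))$ is block
diagonal and invertible. So $V=W_m\oplus W_n\oplus N$, where $N$ is the
common kernel of the $h_r$.

b) The invariants of $\Sigma_m$ on $W_m$ are generated by the power sums
of degree at least $2$. Hence
\[
f=\sum_{k\le m}(\alpha x_k^3+3l\,x_k^2)
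+\sum_{k>m}(\alpha'x_k^3+3l'x_k^2)+g_0,
\]
with $\alpha,\alpha'\in\CC$ and forms $l,l',g_0$ on $N$. If $m\ge3$, then
$\alpha\ne0$, since the line through $[e_1-e_2]$ and $[e_1-e_3]$ is not on
$F$ by Lemma \ref{two} a). If $m\le2$, then $\sum_{k\le m}x_k^3=0$. In
both cases, after rescaling the coordinates of $W_m$, we may take
$\alpha=1$, and likewise $\alpha'=1$. Completing the cubes gives the
equation. Finally $\partial_{e_i-e_j}f=3(u_i-u_j)(u_i+u_j)$, so
Proposition \ref{curves} a) gives the plane model.
\end{proof}

\begin{lem}\label{existence}
Each of the eight pairs \eqref{pairs} occurs.
\end{lem}

\begin{proof}
Partition $\{1,\dots,6\}$ into a part of size $m$, a part of size $n$, and
$6-m-n$ singletons. In each case some part has odd size. Give that part
the value $1$, and give the other parts distinct positive even values. Let
$c_i$ be the value of the part containing $i$, and put
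\[
f=\sum_{i=1}^6x_i^3/c_i^2\qquad\text{on }V=W_6 .
\]
At a singular point of $F$, all the $x_i^2/c_i^2$ would be equal, and so
$\sum\pm c_i=0$ for some choice of signs. This sum is odd, so $F$ is
smooth.

Consider the quadric $\partial_af=3\sum a_ix_i^2/c_i^2$ on $W_6$. If no
$a_i$ vanishes, its rank is at least $4$. Otherwise its rank is the number
of non-zero $a_i$, since any five of the $x_i$ are independent. A root is
therefore a multiple of some $e_i-e_j$, and $f(e_i-e_j)=0$ forces
$c_i=c_j$. Conversely, if $c_i=c_j$, the transposition $(i\,j)$ preserves
$f$, so $e_i-e_j$ is a root. The Eckardt points and their reflections are
thus those listed for $(m,n)$.
\end{proof}

\subsection{Cubics that split.}

Suppose that $f=\varphi(x_1,x_2,x_3)+\psi(x_4,x_5)$. As $F$ is smooth,
$\varphi$ defines a smooth curve and $\psi$ has three distinct zeros. So
we may assume that
\[
f=x_1^3+x_2^3+x_3^3-3\lambda x_1x_2x_3+x_4^3+x_5^3,\qquad\lambda^3\ne1,
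\]
where either $\lambda=0$ (the \emph{Fermat case}), or $C_\lambda$ is not
projectively equivalent to $C_0$ (the \emph{Hesse case}). All these cubics
are smooth, so both cases occur.

For $\beta\in\mu_3$, let $R_{ij}^\beta$ be the reflection
$(x_i,x_j)\mapsto(\beta^{-1}x_j,\beta x_i)$, that is,
\begin{equation}\label{refl}
R_{ij}^\beta(x)=x-(x_i-\beta^{-1}x_j)(e_i-\beta e_j).
\end{equation}
The $R_{ij}^\beta$ with $i<j\le k$ generate the group $G(3,3,k)$ of
monomial $k\times k$ matrices whose non-zero entries lie in $\mu_3$ and
have product $1$. Its order is $3^{k-1}k!$.

\begin{prop}\label{split}
The Eckardt points are the $[e_i-\beta e_j]$, $\beta\in\mu_3$, where
$1\le i<j\le5$ in the Fermat case, and where $i<j\le3$ or $(i,j)=(4,5)$ in
the Hesse case. Their reflections are the $R_{ij}^\beta$. Accordingly
$G_S$ is $G(3,3,5)$ or $G(3,3,3)\times G(3,3,2)$.

Among the corresponding curves $E_{ij}^\beta$, the three curves
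$E_{45}^\beta$ have plane model $C_\lambda$, and all the others have plane
model $C_0$.
\end{prop}

\begin{proof}
The listed reflections preserve $f$, so the listed points are Eckardt
points. Conversely, let $a$ be a root. In the Fermat case,
$\partial_af=3\sum a_ix_i^2$ has rank $2$ and $\sum a_i^3=0$, so $[a]$ is
in the list.

In the Hesse case, write $a=(v,w)\in\CC^3\oplus\CC^2$. If $v=0$, then
$a_4^3+a_5^3=0$, and $[a]$ is in the list. If $w=0$, the tangent line to
$C_\lambda$ at $[v]$ passes through the vertex of the cone
$F\cap\{t_a=0\}$, inside $\{t_a=0\}$, and does not lie on the cone. So it
meets $C_\lambda$ only at $[v]$. Hence $[v]$ is a flex, and $[a]$ is in
the list.

Suppose that $v$ and $w$ are both non-zero. The quadrics
$\partial_v\varphi$ and $\partial_w\psi$ are non-zero by smoothness, and
their ranks add up to $2$. So $\partial_v\varphi=y^2$ for a linear form
$y$, and exactly one of $a_4,a_5$ is non-zero. By Euler's formula,
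$y(v)^2=3\varphi(v)=-3\psi(w)\ne0$. The form $\varphi-y^3/(3y(v))$ is
killed by $\partial_v$. It is therefore a binary cubic in two coordinates
complementary to $y$, with distinct zeros because $C_\lambda$ is smooth.
So $\varphi$ is a sum of three cubes of independent linear forms, which is
excluded in the Hesse case.

For $a=e_4-\beta e_5$, the plane $\{h_a=t_a=0\}$ is $\{x_4=x_5=0\}$, and
it cuts out $C_\lambda$. For $a=e_i-\beta e_j$ with $i<j\le3$, the forms
$h_a$ and $t_a$ involve only $x_1,x_2,x_3$. The plane model then has an
equation $\kappa z^3+x_4^3+x_5^3=0$, with $\kappa\ne0$ since it is smooth,
so it is $C_0$. The remaining curves of the Fermat case are obtained by
permuting the coordinates.
\end{proof}

\subsection{Classification of the groups and of the configurations.}

We can now collect the results. In the non-split cases, we write
$E_{ij}^1=E_{ij}$.

\begin{thm}[Classification Theorem]\label{classification}
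Every Fano surface $S$ belongs to exactly one of the following ten cases,
and each case occurs. Here $n_S$ is the number of elliptic curves on $S$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $G_S\simeq\mathbf G_S$ & Order & $n_S$ & Pairs that meet\\
\hline
$(1,1)$ & $\{1\}$ & $1$ & $0$ & $0$\\
$(2,1)$ & $\Sigma_2$ & $2$ & $1$ & $0$\\
$(3,1)$ & $\Sigma_3$ & $6$ & $3$ & $0$\\
$(4,1)$ & $\Sigma_4$ & $24$ & $6$ & $3$\\
$(5,1)$ & $\Sigma_5$ & $120$ & $10$ & $15$\\
Fermat & $G(3,3,5)$ & $9720$ & $30$ & $135$\\
\hline
$(2,2)$ & $\Sigma_2\times\Sigma_2$ & $4$ & $2$ & $1$\\
$(3,2)$ & $\Sigma_3\times\Sigma_2$ & $12$ & $4$ & $3$\\
$(3,3)$ & $\Sigma_3\times\Sigma_3$ & $36$ & $6$ & $9$\\
Hesse & $G(3,3,3)\times G(3,3,2)$ & $324$ & $12$ & $27$\\
\hline
\end{tabular}
\end{center}
The elliptic curves are the curves $E_{ij}^\beta$ of Propositions
\ref{nonsplit} and \ref{split}, with the plane models given there. Each
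has self-intersection $-3$. Two distinct curves $E_{ij}^\beta$ and
$E_{kl}^{\beta'}$ have intersection number $1$ if
$\{i,j\}\cap\{k,l\}=\emptyset$, and $0$ otherwise.
\end{thm}

\begin{proof}
The curves, the groups and the existence of each case are given by
Propositions \ref{curves}, \ref{groups}, \ref{nonsplit}, \ref{split} and
Lemma \ref{existence}. In every case, the reflection attached to
$E_{ij}^\beta$ is \eqref{refl}. By Lemma \ref{two} a), two distinct curves
meet exactly when $x_i-\beta^{-1}x_j$ vanishes on $e_k-\beta'e_l$. Since
$-1\notin\mu_3$, this happens exactly when the two pairs of indices are
disjoint.
\end{proof}

These are the ten groups of \cite{Ro}, where $\Sigma_2$ and $\Sigma_3$ are
written $[\,]^2$ and $G(3,3,2)$. Part B) of Theorem \ref{main} is proved.
The ten groups have different orders, and the last two columns of the
table distinguish the ten configurations. So the group and the
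configuration each determine the row, which proves part C).

\end{document}
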